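\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\bS}{\mathbf S}
\newcommand{\bP}{\mathbf P}
\newcommand{\bL}{\mathbf L}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\var}{var}

\begin{document}
\title{A short proof of the fractional rank multiplier theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Demeter, Pramanik and Thiele on $n$-linear forms on $\R^d$ whose multiplier is singular along a generic subspace of dimension $k<nd/2$. A random walk and one heat flow identity replace the selection and counting of trees. The proof covers every case except $n=3$, $d<k<3d/2$, where we show that the statement is false.
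\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix integers $n\ge3$ and $d\ge1$, write $e(t)=e^{2\pi it}$, and put
$$\Gamma:=\{\xi=(\xi_1,\ldots,\xi_n)\in(\R^d)^n:\ \xi_1+\ldots+\xi_n=0\}.$$
A bounded function $M$ on $\Gamma$ defines an operator on Schwartz functions,
$$T(F_1,\ldots,F_{n-1})(x):=\int_\Gamma M(\xi)\prod_{i=1}^{n-1}\widehat{F_i}(\xi_i)e(x\cdot\xi_i)\,d\xi_1\ldots d\xi_{n-1}.$$

\begin{theorem}\label{main}
Let $0\le k/d<n/2$. If $n=3$, assume also that $k\le d$. Then the following holds for almost every $k$-dimensional subspace $\Gamma'$ of $\Gamma$. If
\begin{equation}\label{symbol}
|\partial^\alpha M(\xi)|\lesssim\dist(\xi,\Gamma')^{-|\alpha|},\qquad|\alpha|\le n(d+1),
\end{equation}
and if
\begin{equation}\label{range}
2<p_1,\ldots,p_n\le\infty,\qquad\frac1{p_1}+\ldots+\frac1{p_n}=1,
\end{equation}
then
\begin{equation}\label{bound}
\|T(F_1,\ldots,F_{n-1})\|_{p_n'}\lesssim\prod_{i=1}^{n-1}\|F_i\|_{p_i}.
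\end{equation}
\end{theorem}

This is the main theorem of Demeter, Pramanik and Thiele \cite[Theorem 1.1]{DPT}, with one difference: they state it without the extra assumption for $n=3$. That assumption cannot be removed.

\begin{theorem}\label{false}
Let $n=3$ and $d<k<3d/2$. For every $k$-dimensional subspace $\Gamma'$ of $\Gamma$ there is a real multiplier satisfying \eqref{symbol}, to all orders, for which \eqref{bound} fails at any given exponents in the range \eqref{range}.
\end{theorem}

The two theorems together decide every case of the statement in \cite{DPT}. The genericity that we need is a single condition, the same for all $n$, $d$ and $k$. Write $\pi_i\xi:=\xi_i$.

\begin{theorem}\label{precise}
Let $\Gamma'$ be a subspace of $\Gamma$ such that
\begin{equation}\label{nd}
2\dim V<\sum_{i=1}^n\dim\pi_iV\qquad\text{for every subspace }\{0\}\ne V\subseteq\Gamma'.
\end{equation}
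Then \eqref{symbol} and \eqref{range} imply \eqref{bound}.
\end{theorem}

This contains the explicit version for $d=2$ in \cite[Theorem 1.2]{DPT}. There $k<n$, and with $m=\lceil k/2\rceil$ the map
$$(\gamma,\gamma')\mapsto(\gamma_{i_1}-\gamma'_{i_1},\gamma_{i_2},\ldots,\gamma_{i_m},\gamma'_{i_{m+1}},\ldots,\gamma'_{i_k})$$
is assumed to be injective on $\Gamma'\times\Gamma'$ for all distinct $i_1,\ldots,i_k$. Restricting it to $V\times V$ gives $2\dim V\le\sum_l\dim\pi_{i_l}V$, and averaging over the indices gives \eqref{nd}.

The case $k=0$ of Theorem \ref{main} is due to Coifman and Meyer. The bilinear Hilbert transform of Lacey and Thiele \cite{LT} has $n=3$ and $d=k=1$, and Muscalu, Tao and Thiele \cite{MTT} treated $d=1$ in general. Two later papers revisit the genericity claims of \cite{DPT}. Becker, Durcik and Lin \cite{BDL} questioned them for $n=3$. Zhang \cite{Zh} observed that the conditions imposed in \cite{DPT} cannot be met when $k/d>(n-1)/2$, and gave new conditions for that range, which he proved generic when $n>10d^3$. To our knowledge, the generic statement in that range had not been proved for all $n\ge4$. The papers \cite{MTT,Zh} also reach exponents outside \eqref{range}, which we do not consider.

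The kernel version \cite[Theorem 1.3]{DPT} is the special case $M(\xi)=\widehat K(-\sum_{i<n}l_i^*\xi_i)$, with linear maps $l_i$ and a Mikhlin multiplier $\widehat K$. It therefore holds for the parameters of Theorem \ref{main}. The example in Theorem \ref{false} is not of this form, and we make no claim about kernels in that range.

The proofs in \cite{MTT,DPT,Zh} sort tiles into trees. In \cite{DPT} the trees are then reshuffled twice by a device of Fefferman \cite{Fe}, and counted with a lemma of Katz and Tao \cite{KT}, in several cases depending on $n$ and $d$. Our proof has no trees, no tail estimates and no interpolation. It rests on two facts.
\begin{itemize}
\item Along a random walk whose steps have a band-limited density, wave packets with separated frequencies are exactly orthogonal, however they are selected from the past of the walk (Lemma \ref{bessel}).
\item The derivative in the heat flow proof of the Brascamp--Lieb inequality controls a sum over Whitney cubes of all scales at once (Proposition \ref{count}).
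\end{itemize}
Bessel's inequality dominates the wave packet coefficients by a measure on $\R^d$, and the heat flow is applied to that measure.

Several ingredients are borrowed. The heat flow method is due to Carlen, Lieb and Loss \cite{CLL} and to Bennett, Carbery, Christ and Tao \cite{BCCT}. Condition \eqref{nd} is a strict form of the dimension condition in \cite{BCCT}, and Lemma \ref{norms} adapts their analysis of Gaussians. Lifting to a random process is in the spirit of \cite{GV}, and the orthogonality it produces imitates the Walsh model \cite{Th}. The greedy choice of tiles is standard \cite{Fe,LT}, and the last step is a good-$\lambda$ argument of Burkholder and Gundy \cite{BG}. For $d=1$, an unbounded multiplier singular along a degenerate line was given by Kesler \cite{Ke}; see also \cite[Section 7]{Va}. Theorem \ref{false} rests on the same phenomenon. We prove everything we use, apart from textbook facts such as Doob's maximal inequality.

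By duality, \eqref{bound} amounts to $|\Lambda|\lesssim\prod_{i=1}^n\|F_i\|_{p_i}$ for Schwartz functions $F_i$, where
$$\Lambda:=\int T(F_1,\ldots,F_{n-1})F_n=\int_\Gamma M(\xi)\prod_{i=1}^n\widehat{F_i}(\xi_i)\,d\xi_1\ldots d\xi_{n-1}.$$
Sections \ref{s:disc}--\ref{s:proof} prove this under \eqref{nd}. Section \ref{s:gen} deduces Theorem \ref{main} and proves Theorem \ref{false}.

\section{Discretization}\label{s:disc}

Until the end of Section \ref{s:proof} we assume \eqref{nd} and write $k=\dim\Gamma'$. Note that $k<nd/2$, so $\Gamma'$ is a null subset of $\Gamma$. Constants $C_0\ll C_1\ll C_2\ll C_3$ will be chosen in this order, depending only on $n$, $d$ and $\Gamma'$. Implicit constants may depend on these data, on the $p_i$, and on the constants in \eqref{symbol}.

\begin{definition}
A \emph{tile} is a pair $\tau=(j,\xi)$ with \emph{scale} $j\in\Z$ and \emph{center} $\xi\in2^j\Z^d$. We write $\omega_\tau$ for the open ball with center $\xi$ and radius $2C_12^j$. A \emph{multi-tile} is a pair $s=(j,c)$ with $c\in\Gamma\cap2^j\Z^{nd}$ and
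\begin{equation}\label{whitney}
C_22^j\le\dist(c,\Gamma')\le9C_22^j.
\end{equation}
Its scale is $j_s:=j$, and its components are the tiles $s_i:=(j,c_i)$.
\end{definition}

Choose a smooth $\psi\ge0$ on $(\R^d)^n$, supported in $\{|\xi|\le C_0\}$, whose translates by $\Gamma\cap\Z^{nd}$ sum to $1$ on $\Gamma$. Choose a smooth $\chi\ge0$, supported in $[2,8]$, with $\sum_j\chi(2^{-j}t)=1$ for $t>0$. Extend $M$ and $\delta:=\dist(\cdot,\Gamma')$ from $\Gamma$ to $(\R^d)^n$ by composing them with the orthogonal projection onto $\Gamma$. For a multi-tile $s=(j,c)$ put
$$M_s(\xi):=M(\xi)\,\chi\Big(\frac{\delta(\xi)}{C_22^j}\Big)\,\psi\Big(\frac{\xi-c}{2^j}\Big).$$
This product would vanish if \eqref{whitney} failed, so $\sum_sM_s=M$ on $\Gamma\setminus\Gamma'$. The function $\eta\mapsto M_s(c+2^j\eta)$ is supported in $\{|\eta|\le C_0\}$, and its derivatives up to order $n(d+1)$ are bounded uniformly in $s$. Define
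$$D_s(x):=\int_{(\R^d)^n}M_s(\xi)\prod_{i=1}^n\widehat{F_i}(\xi_i)e(x\cdot\xi_i)\,d\xi.$$
Each $D_s$ is bounded and integrable, and $\Lambda=\sum_s\int D_s$ by Fourier inversion and dominated convergence. Theorem \ref{precise} is thus a consequence of the following.

\begin{theorem}\label{discrete}
Assume \eqref{range}. Uniformly over finite collections $\bS$ of multi-tiles,
$$\sum_{s\in\bS}\|D_s\|_1\lesssim\prod_{i=1}^n\|F_i\|_{p_i}.$$
\end{theorem}

We fix $\bS$. From now on all multi-tiles belong to $\bS$, and all tiles are components of these.

\section{Sizes}\label{s:size}

Let $\kappa$ be a probability density on $\R^d$ such that $\widehat\kappa$ has compact support and
$$\kappa(y)\sim(1+|y|)^{-2d-2}.$$
To obtain one, convolve the right side with $|\phi|^2$, where $0\ne\widehat\phi\in C_c^\infty$, and normalize. Let $Y_j$, $j\in\Z$, be independent with density $\kappa$. The \emph{walk started at} $(j_0,x)$ is
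$$X_{j_0}:=x,\qquad X_{j+1}:=X_j+2^{-j}Y_j,\qquad X_\infty:=\lim_{j\to\infty}X_j.$$
Let $\F_j$ be generated by $X_{j_0},\ldots,X_j$, and let $\E_j$ be the conditional expectation given $\F_j$. In this section $(j_0,x)$ is fixed, and all scales are at least $j_0$.

The increment $X_\infty-X_{j+1}$ is independent of $\F_{j+1}$ and has the law of $2^{-j}W$, where $W:=\sum_{l\ge1}2^{-l}Y_l$. Hence
\begin{equation}\label{char}
\E_{j+1}\,e(\eta\cdot X_\infty)=e(\eta\cdot X_{j+1})\,\Phi(2^{-j}\eta),\qquad\Phi(\eta):=\E\,e(\eta\cdot W).
\end{equation}
The function $\Phi$ is $C^{d+1}$, because $\E|W|^{d+1}<\infty$. It has compact support, because it has $\widehat\kappa(-\eta/2)$ as a factor. After dilating $\kappa$ and then choosing $C_1$, we have
$$|\Phi(\eta)|\ge1/2\ \text{ for }|\eta|\le2C_0,\qquad\Phi(\eta)=0\ \text{ for }|\eta|\ge C_1.$$

\begin{definition}
Let $F:=(F_1,\ldots,F_n)$, a $\mathbb C^n$-valued function. For a tile $\tau=(j,\xi)$ put
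$$v_\tau:=\E_{j+1}\big[F(X_\infty)e(-\xi\cdot X_\infty)\big],\qquad\size(\tau):=(\E_j|v_\tau|^2)^{1/2}.$$
\end{definition}

Thus $\size(\tau)$ is a random variable, and it is $\F_j$-measurable.

\begin{lemma}\label{single}
For each multi-tile $s=(j,c)$ we have $|D_s(X_j)|\lesssim\prod_{i=1}^n\size(s_i)$.
\end{lemma}

\begin{proof}
By \eqref{char}, the $i$-th entry of $v_{s_i}$ is $g_i(X_{j+1})$, where
$$g_i(z):=\int\widehat{F_i}(c_i+\eta)\,\Phi(2^{-j}\eta)\,e(\eta\cdot z)\,d\eta.$$
Define $K$ on $(\R^d)^n$ by
$$\frac{M_s(c+2^j\eta)}{\Phi(\eta_1)\cdots\Phi(\eta_n)}=\int K(y)e(y\cdot\eta)\,dy.$$
The left side is supported in $\{|\eta|\le C_0\}$. Its mixed derivatives of order at most $d+1$ in each $\eta_i$ are bounded. By Plancherel's theorem, $\int|K(y)|^2\prod_i\kappa(y_i)^{-1}dy\lesssim1$. Since $\sum_ic_i=0$,
$$D_s(z)=\int K(y)\prod_{i=1}^ng_i(z+2^{-j}y_i)\,dy.$$
The Cauchy--Schwarz inequality now gives
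$$|D_s(X_j)|^2\lesssim\prod_{i=1}^n\int|g_i(X_j+2^{-j}y_i)|^2\kappa(y_i)\,dy_i=\prod_{i=1}^n\E_j|g_i(X_{j+1})|^2.\qedhere$$
\end{proof}

Call two tiles $(j,\xi)$ and $(j',\xi')$ \emph{separated} if $|\xi-\xi'|\ge C_12^{\max(j,j')}$. Call a random collection $\bP$ of tiles \emph{adapted} if the event $\{\tau\in\bP\}$ is in $\F_j$ for each tile $\tau$ of scale $j$.

\begin{lemma}\label{bessel}
If $\bP$ is adapted, and its tiles are always pairwise separated, then
$$\E\sum_{\tau\in\bP}\size(\tau)^2\le\E|F(X_\infty)|^2.$$
\end{lemma}

\begin{proof}
For $\tau=(j,\xi)$ let $G_\tau:=1_{\{\tau\in\bP\}}v_\tau\,e(\xi\cdot X_\infty)$. In $L^2(\Prob;\mathbb C^n)$,
$$\langle F(X_\infty),G_\tau\rangle=\|G_\tau\|^2=\E\big[1_{\{\tau\in\bP\}}\size(\tau)^2\big].$$
So the claim is Bessel's inequality, provided the $G_\tau$ are orthogonal. Let $\tau'=(j',\xi')\ne\tau$ with $j'\ge j$. If $\tau$ and $\tau'$ are not separated, then $G_\tau$ and $G_{\tau'}$ have disjoint supports. If they are separated, then $G_\tau\cdot\overline{G_{\tau'}}$ is an $\F_{j'+1}$-measurable function times $e((\xi-\xi')\cdot X_\infty)$, and its expectation vanishes by \eqref{char}.
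\end{proof}

We use this in two ways. By a \emph{growing set} $Z$ we mean an increasing sequence of finite random sets $Z_j\subset\R^d$, with $Z_j$ determined by $\F_j$. We also write $Z$ for their union.

\begin{lemma}\label{select}
\textup{(a)} For each $l\ge0$ there is a growing set $\Xi^l$ with
$$\E|\Xi^l|\le4^l\,\E|F(X_\infty)|^2,$$
such that $\omega_\tau$ meets $\Xi^l_j$ whenever $\tau$ has scale $j$ and $\size(\tau)\ge2^{-l}$.

\textup{(b)} Given a growing set $Z$, let $\bL(Z)$ consist of the tiles $(j,\xi)$ with $2C_12^j\le\dist(\xi,Z_j)\le C_32^j$. Then
$$\E\sum_{\tau\in\bL(Z)}\size(\tau)^2\lesssim\E|F(X_\infty)|^2.$$
\end{lemma}

\begin{proof}
(a) Go through the tiles in a fixed order of nondecreasing scale. Select $\tau$ if $\size(\tau)\ge2^{-l}$ and $\omega_\tau$ contains no center of a previously selected tile. Let $\Xi_j^l$ be the set of centers selected at scales up to $j$. The selected collection is adapted and pairwise separated, so Lemma \ref{bessel} applies.

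(b) Fix an integer $N\ge C_1$ with $2^N\ge C_3$. Split $\bL(Z)$ into $N^{d+1}$ adapted classes, according to $j$ and $2^{-j}\xi$ modulo $N$. Distinct tiles of the same class and scale are separated. For tiles of the same class with scales $j<j'$, we have $Z_j\subseteq Z_{j'}$ and $j\le j'-N$, so
$$|\xi-\xi'|\ge\dist(\xi',Z_{j'})-\dist(\xi,Z_j)\ge2C_12^{j'}-C_32^j\ge C_12^{j'}.$$
Apply Lemma \ref{bessel} to each class.
\end{proof}

\section{Counting multi-tiles}\label{s:count}

This section is deterministic. Its goal is the following weighted count.

\begin{proposition}\label{count}
There is $0<\theta<1/2$, depending only on $\Gamma'$, with the following property. Let $\nu$ be a finitely supported positive measure on $\R^d$ of mass at most $1$, and put
$$w(s):=\min_{i_1\ne i_2}\ \nu(\omega_{s_{i_1}})^{1/2}\,\nu(\omega_{s_{i_2}})^{1/2}\prod_{i\ne i_1,i_2}\nu(\omega_{s_i})^\theta.$$
Then $\sum_sw(s)\lesssim1$.
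\end{proposition}

At a single scale this is a Brascamp--Lieb inequality, and it holds with all exponents equal to $\theta$. Raising two of them to $1/2$ is the price of summing over the scales. Since $n\ge3$, an exponent below $1/2$ remains.

\subsection{The choice of norms}

We first arrange that no component of a vector in $\Gamma'$ carries half of its squared length.

\begin{lemma}\label{norms}
There are Euclidean norms $|\cdot|_1,\ldots,|\cdot|_n$ on $\R^d$ and $0<\theta_0<1/2$ such that
$$|\gamma_i|_i^2\le\theta_0\sum_{l=1}^n|\gamma_l|_l^2\qquad\text{for all }\gamma\in\Gamma'\text{ and all }i.$$
\end{lemma}

\begin{proof}
We may assume $k\ge1$. With $q:=2+1/k$, condition \eqref{nd} gives $\sum_i\dim\pi_iV\ge q\dim V$ for all $V\subseteq\Gamma'$. For symmetric matrices $0<A_i\le I$, consider the form $Q(\gamma):=\sum_iA_i\gamma_i\cdot\gamma_i$ on $\Gamma'$. We claim that
\begin{equation}\label{det}
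\prod_{i=1}^n\det A_i\lesssim(\det Q)^q.
\end{equation}

Given an orthonormal basis $u_1,\ldots,u_k$ of $\Gamma'$, let $J_i$ be the set of $m$ for which $\pi_iu_m$ is not in the span of $\pi_iu_1,\ldots,\pi_iu_{m-1}$. Then the vectors $(\pi_iu_m)_{m\in J_i}$ are independent, and
\begin{equation}\label{abel}
\sum_{i=1}^n|J_i\cap[1,m]|\ge qm,\qquad1\le m\le k.
\end{equation}
Independence persists for nearby bases, and the set of orthonormal bases is compact. So for every such basis there are sets $J_i$ satisfying \eqref{abel} for which each family $(\pi_iu_m)_{m\in J_i}$ spans a parallelepiped of volume $\gtrsim1$.

Apply this to an eigenbasis of $Q$, with eigenvalues $0<\lambda_1\le\ldots\le\lambda_k\le1$. Complete $(\pi_iu_m)_{m\in J_i}$ by an orthonormal basis of its orthogonal complement in $\R^d$. Hadamard's inequality for the form $A_i$ in the resulting basis gives $\det A_i\lesssim\prod_{m\in J_i}\lambda_m$. Since $\log(1/\lambda_m)$ is nonnegative and nonincreasing, summation by parts and \eqref{abel} give $\prod_i\prod_{m\in J_i}\lambda_m\le\prod_m\lambda_m^q$. This proves \eqref{det}.

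Fix $1/q<\theta_0<1/2$. By \eqref{det}, the function $\log\det Q-\theta_0\sum_i\log\det A_i$ tends to $+\infty$ as any $\det A_i$ tends to $0$. It therefore attains a minimum subject to $0<A_i\le I$. At the minimum, replace $A_i$ by $A_i-\epsilon zz^T$, with $z\in\R^d$, and differentiate at $\epsilon=0^+$. This yields
$$\sup_{0\ne\gamma\in\Gamma'}\frac{(z\cdot\gamma_i)^2}{Q(\gamma)}\le\theta_0\,A_i^{-1}z\cdot z.$$
Taking $z=A_i\gamma_i$ proves the lemma with $|\xi|_i^2:=A_i\xi\cdot\xi$.
\end{proof}

\subsection{The heat flow}

\begin{proof}[Proof of Proposition \ref{count}]
Fix $\theta_0<\theta<1/2$, and assume $\nu\ne0$. Give $(\R^d)^n$ the norm $\|\xi\|^2:=\sum_i|\xi_i|_i^2$. The orthogonal projection $\Pi$ onto $\Gamma'$, and $\nabla$, $\Delta$ and $d\gamma$ on $\Gamma'$, refer to this norm. If $k=0$, then $d\gamma$ is the unit mass at $0$. If $\zeta$ has only one nonzero component, then Lemma \ref{norms} gives $\|\Pi\zeta\|^2=\langle\Pi\zeta,\zeta\rangle\le\theta_0^{1/2}\|\Pi\zeta\|\|\zeta\|$, so
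\begin{equation}\label{block}
\|\Pi\zeta\|^2\le\theta_0\|\zeta\|^2.
\end{equation}

For $\gamma\in\Gamma'$ and $t>0$ define
$$\mu_i(\gamma,t):=\int e^{-|\eta_i-\gamma_i|_i^2/2t}\,d\nu(\eta_i)\le1,\qquad\mu:=\prod_{i=1}^n\mu_i,\qquad U:=t^{-k/2}\mu^\theta.$$
Let $[\,\cdot\,]$ denote the average with respect to the probability measure $\mu^{-1}e^{-\|\eta-\gamma\|^2/2t}d\nu^{\otimes n}(\eta)$, under which $\eta_1,\ldots,\eta_n$ are independent. Let $b:=[\eta]$ and $\var:=[\|\eta-b\|^2]$. Differentiating, we find
\begin{gather*}
\partial_t\log\mu=\frac{\var+\|b-\gamma\|^2}{2t^2},\qquad\nabla\log\mu=\frac{\Pi b-\gamma}t,\\
\Delta\log\mu=-\frac kt+\frac{[\|\Pi(\eta-b)\|^2]}{t^2}.
\end{gather*}
Consequently
$$(2\theta\partial_t-\Delta)U=\frac U{t^2}\Big(\theta^2\|b-\Pi b\|^2+\theta^2\var-\theta[\|\Pi(\eta-b)\|^2]\Big).$$
By independence and \eqref{block}, $[\|\Pi(\eta-b)\|^2]\le\theta_0\var$. So the expression in parentheses is $\gtrsim\|b-\Pi b\|^2+\var$.

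The function $U$ and its derivatives have Gaussian decay in $\gamma$, so $\int\Delta U\,d\gamma=0$. For large $t$ we have $\mu\lesssim e^{-\|\gamma\|^2/4t}$, and hence $\int U\,d\gamma\lesssim1$. Integrating in $\gamma$ and $t$ gives
\begin{equation}\label{defect}
\int_0^\infty\!\!\int_{\Gamma'}\mu^\theta\big(\|b-\Pi b\|^2+\var\big)\,\frac{d\gamma\,dt}{t^{k/2+2}}\lesssim1.
\end{equation}

For $s=(j,c)$ write $r:=2^j$ and $\nu_i:=\nu(\omega_{s_i})$, and let
$$E_s:=\{(\gamma,t):\ \|\gamma-\Pi c\|\le r,\ r^2\le t\le2r^2\}.$$
By \eqref{whitney}, $\|\gamma-c\|\lesssim r$ on $E_s$, so these sets have bounded overlap. Also $\int_{E_s}t^{-k/2-2}d\gamma\,dt\sim r^{-2}$. In view of \eqref{defect}, it suffices to show that
\begin{equation}\label{local}
\mu^\theta\big(\|b-\Pi b\|^2+\var\big)\gtrsim r^2w(s)\qquad\text{on }E_s.
\end{equation}
On $E_s$, the Gaussian defining $\mu_i$ is $\gtrsim1$ throughout $\omega_{s_i}$. Thus $\mu_i\gtrsim\nu_i$, and the event $\eta_i\in\omega_{s_i}$ has probability $\gtrsim\nu_i/\mu_i$.

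If $\|b-\Pi b\|\ge r$, then \eqref{local} follows from $\mu^\theta\gtrsim\prod_i\nu_i^\theta\ge w(s)$.

Suppose that $\|b-\Pi b\|<r$. The vector $c-\Pi b$ has length at least $C_2r$ by \eqref{whitney}, and its components sum to zero. So two of them, with indices $i_1\ne i_2$, have length at least $C_2r/n^2$. If $C_2$ is large in terms of $C_1$ and the norms $|\cdot|_i$, it follows that $\dist(b_i,\omega_{s_i})\ge r$ for $i=i_1,i_2$. Therefore
$$\var\gtrsim r^2\Big(\frac{\nu_{i_1}}{\mu_{i_1}}+\frac{\nu_{i_2}}{\mu_{i_2}}\Big)\ge r^2\Big(\frac{\nu_{i_1}\nu_{i_2}}{\mu_{i_1}\mu_{i_2}}\Big)^{1/2}.$$
Multiply by $\mu^\theta$. Using $\mu_i^{\theta-1/2}\ge1$ for $i=i_1,i_2$, and $\mu_i\gtrsim\nu_i$ for the other indices, we obtain \eqref{local}.
\end{proof}

\section{Proof of Theorem \ref{discrete}}\label{s:proof}

We first prove a weak estimate for a walk with a given starting point.

\begin{proposition}\label{weak}
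There is $C\lesssim1$ such that, for the walk started at any $(j_0,x)$,
$$\Prob\Big(\sum_{s:\,j_s\ge j_0}|D_s(X_{j_s})|>C\prod_{i=1}^n\big(\E|F_i(X_\infty)|^2\big)^{1/2}\Big)\le\frac14.$$
\end{proposition}

\begin{proof}
Discard the multi-tiles of scale less than $j_0$. We may assume that no $F_i$ vanishes identically. Since $X_\infty$ has a positive density, we can normalize $\E|F_i(X_\infty)|^2=\rho$ for all $i$, where $\rho$ is a small constant. By Lemma \ref{single}, it suffices to show that $\sum_s\prod_i\size(s_i)\lesssim1$ with probability at least $3/4$.

By \eqref{nd} applied to lines, every nonzero vector in $\Gamma'$ has at least three nonzero components. So for each set $I$ of $n-2$ indices, the map $\gamma\mapsto(\gamma_i)_{i\in I}$ on $\Gamma'$ has a linear left inverse $B_I:(\R^d)^I\to\Gamma'$. With $\Xi^l$ as in Lemma \ref{select}, let $Z^l_j$ be the set of all components of all the points $B_I\zeta$, where $|I|=n-2$ and $\zeta\in(\Xi_j^l)^I$. Then $Z^l$ is a growing set, and $|Z^l|\le n^3|\Xi^l|^{n-2}$.

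Suppose that $s=(j,c)$ has $\size(s_i)\ge2^{-l}$ for all $i$ in such a set $I$. Pick $\zeta_i\in\omega_{s_i}\cap\Xi_j^l$ for $i\in I$, and pick $\gamma\in\Gamma'$ with $|c-\gamma|\le9C_22^j$. Then $\gamma-B_I\zeta=B_I((\gamma_i-\zeta_i)_{i\in I})=O(2^j)$. For a suitable $C_3$ we conclude that
\begin{equation}\label{near}
\dist(c_i,Z_j^l)\le C_32^j\qquad\text{for all }1\le i\le n.
\end{equation}

If $\rho$ is small, Lemma \ref{select}, Markov's inequality and a union bound show that, with probability at least $3/4$,
\begin{equation}\label{good}
4^{-l}|\Xi^l|+\sum_{\tau\in\bL(Z^l)}\size(\tau)^2<(l+1)^2\qquad\text{for all }l\ge0.
\end{equation}
Fix such an outcome. Then $\Xi^0$ is empty, so all sizes are less than $1$. For $l\ge1$, let $\bS_l$ consist of the $s$ for which the third smallest of the $n$ numbers $\size(s_i)$ lies in $[2^{-l},2^{1-l})$. A multi-tile in none of these classes contributes zero. Each $s\in\bS_l$ has three sizes below $2^{1-l}$, and it has $n-2$ sizes at least $2^{-l}$, so it satisfies \eqref{near}.

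Fix $l\ge1$, and define a measure on $\R^d$ by
$$\nu:=\sum_{m=1}^{2nl}4^{1-m}\sum_{\xi\in\Xi^m}\delta_\xi\;+\;4^{-2nl}\sum_{\xi\in Z^l}\delta_\xi\;+\sum_{\tau=(j,\xi)\in\bL(Z^l)}\size(\tau)^2\delta_\xi.$$
By \eqref{good} we have $|\Xi^l|\le16^l$, and the mass of $\nu$ is at most some $A$ with $1\le A\lesssim l^3$. We claim that
\begin{equation}\label{dom}
\size(\tau)^2\le\nu(\omega_\tau)\qquad\text{for each component }\tau\text{ of each }s\in\bS_l.
\end{equation}
If $2^{-m}\le\size(\tau)<2^{1-m}$ for some $1\le m\le2nl$, then $\omega_\tau$ meets $\Xi^m$, and the first term of $\nu$ suffices. If $\size(\tau)<2^{-2nl}$ and $\omega_\tau$ meets $Z^l$, the second term suffices. If $\omega_\tau$ misses $Z^l$, then $\tau\in\bL(Z^l)$ by \eqref{near}, and the third term suffices.

Form $w(s)$ with the measure $\nu/A$, and let $a_i:=A^{-1/2}\size(s_i)\le1$. For $s\in\bS_l$ and any $i_1\ne i_2$, some third index $i$ has $a_i<2^{1-l}$. Hence
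$$\prod_{i=1}^na_i\le2^{(1-l)(1-2\theta)}a_{i_1}a_{i_2}\prod_{i\ne i_1,i_2}a_i^{2\theta}.$$
By \eqref{dom}, this gives $\prod_ia_i\le2^{(1-l)(1-2\theta)}w(s)$. Proposition \ref{count} now yields
$$\sum_{s\in\bS_l}\prod_{i=1}^n\size(s_i)\lesssim l^{3n/2}\,2^{-l(1-2\theta)},$$
which is summable in $l$.
\end{proof}

To finish, let $j_0$ be the smallest scale in $\bS$. Start the walk at $(j_0,x)$ and put
$$\D:=\sum_s|D_s(X_{j_s})|,\qquad H:=\prod_{i=1}^n\sup_{j\ge j_0}\big(\E_j|F_i(X_\infty)|^2\big)^{1/2}.$$
Given $\lambda>0$, let $\sigma$ be the first $j$ at which the part of $\D$ with $j_s\le j$ exceeds $\lambda$. This is a stopping time, finite exactly when $\D>\lambda$. If $\D>2\lambda$ and $CH\le\lambda$, then the part of $\D$ with $j_s\ge\sigma$ exceeds $CH$. Conditionally on $\F_\sigma$, the future is a walk started at $(\sigma,X_\sigma)$, so Proposition \ref{weak} gives
$$\Prob(\D>2\lambda)\le\Prob(CH>\lambda)+\tfrac14\Prob(\D>\lambda).$$
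Since $\D$ is bounded, integrating in $\lambda$ gives $\E\D\le4C\,\E H$.

Now integrate in $x$. The law of $X_j-x$ does not depend on $x$. By H\"older's inequality and Doob's maximal inequality in $L^{p_i/2}$,
$$\sum_s\|D_s\|_1=\int\E\D\,dx\lesssim\int\E H\,dx\lesssim\prod_{i=1}^n\|F_i(X_\infty)\|_{L^{p_i}(dx\,d\Prob)}=\prod_{i=1}^n\|F_i\|_{p_i}.$$
This includes the case $p_i=\infty$. Theorems \ref{discrete} and \ref{precise} are proved.\qed

\section{Genericity}\label{s:gen}

To obtain Theorem \ref{main}, it remains to show that \eqref{nd} holds for almost every $\Gamma'$.

\subsection{The case $n\ge4$}

Let $N:=(n-1)d=\dim\Gamma$. Suppose that $V\subseteq\Gamma'$ violates \eqref{nd}. Put $E_i:=\pi_iV$ and $E:=E_1+\ldots+E_n$. Let $v$, $u_i$ and $u$ be the dimensions of $V$, $E_i$ and $E$, so that $h:=\sum_iu_i\le2v$. The space $V$ lies in $\Gamma\cap\prod_iE_i$, which has dimension $h-u$. In particular $u\le h-v\le v$.

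Fix these dimensions. Choosing in turn $E$, subspaces $E_i$ spanning $E$, then $V\subseteq\Gamma\cap\prod_iE_i$, and finally $\Gamma'\supseteq V$, we obtain a manifold of dimension $\beta+(k-v)(N-k)$, where
$$\beta:=u(d-u)+\sum_iu_i(u-u_i)+v(h-u-v).$$
We have $\sum_iu_i(u-u_i)\le hu-h^2/n$. The resulting bound for $\beta$ is nondecreasing in $h$ for $h\le2v$, because $n\ge4$. Using $u\le\min(v,d)$ and $v\le k<nd/2$, we get
$$\beta\le u(d-u)+uv+\Big(1-\frac4n\Big)v^2\le vd+v\Big(\frac{nd}2-2d\Big)<v(N-k).$$
So the manifold has dimension less than $k(N-k)$, which is the dimension of the Grassmannian. The subspaces $\Gamma'$ violating \eqref{nd} lie in finitely many smooth images of such manifolds, and they form a null set.

\subsection{The case $n=3$}

The kernel of $\pi_i$ in $\Gamma$ has dimension $d$, and $\dim\Gamma=2d$. If $k\le d$, then for almost every $\Gamma'$ all three $\pi_i$ are injective on $\Gamma'$, and \eqref{nd} holds. This completes the proof of Theorem \ref{main}.

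\begin{proof}[Proof of Theorem \ref{false}]
Since $k>d$, the space $\Gamma'$ contains a vector $(0,a,-a)$ with $|a|=1$. Write $\xi_2^\perp$ for the part of $\xi_2$ orthogonal to $a$. Let $\varphi$ be smooth, supported in $\{|\eta|\le1/2\}$, and equal to $1$ on $\{|\eta|\le1/4\}$. Put $h_j:=4^j$, $I_m:=\Z\cap[2^m,2^{m+1})$ and $A_m:=(h_{2^{m+1}})^3$. Define
$$M(\xi):=\sum_{m\ge0}\sum_{j\in I_m}\varphi\Big(\frac{\xi_1}{h_j}-a\Big)\,\varphi\Big(\frac{\xi_2^\perp}{h_j}\Big)\,e\Big(-\frac{h_j\,a\cdot\xi_2}{A_m}\Big).$$
The terms have disjoint supports. On the support of the $j$-th term, $\dist(\xi,\Gamma')\lesssim h_j$. Its derivatives of order $|\alpha|$ are $O(h_j^{-|\alpha|})$, because $h_j/A_m\le1/h_j$. So \eqref{symbol} holds to all orders.

Let $\phi\ne0$ be a Schwartz function with $\widehat\phi$ supported in the unit ball, and take
$$F_1(x):=\phi(x)\sum_{j\in I_m}e(h_j\,a\cdot x),\qquad F_2(x):=\phi(x)\,e\big(A_m(a\cdot x)^2/2\big).$$
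The transform $\widehat{F_2}$ is supported in $\{|\xi_2^\perp|\le1\}$. Hence
$$T(F_1,F_2)(x)=\sum_{j\in I_m}\phi(x)\,e(h_j\,a\cdot x)\,F_2\Big(x-\frac{h_ja}{A_m}\Big).$$
Expanding the square in the phase of $F_2$ cancels the factors $e(h_j\,a\cdot x)$, and leaves
$$|T(F_1,F_2)(x)|=|\phi(x)|\,\Big|\sum_{j\in I_m}\phi\Big(x-\frac{h_ja}{A_m}\Big)e\Big(\frac{h_j^2}{2A_m}\Big)\Big|.$$
Thus $2^{-m}|T(F_1,F_2)|\to|\phi|^2$ pointwise as $m\to\infty$, and Fatou's lemma gives $\|T(F_1,F_2)\|_{p_3'}\gtrsim2^m$ for large $m$.

On the other hand, $\|F_2\|_{p_2}\sim1$. Also $\|F_1\|_2\lesssim2^{m/2}$ and $\|F_1\|_\infty\lesssim2^m$, so $\|F_1\|_{p_1}\lesssim2^{m(1-1/p_1)}$. For $n=3$, condition \eqref{range} forces $p_1<\infty$. Hence \eqref{bound} fails for $M$, and so it fails for the real or the imaginary part of $M$.
\end{proof}

\end{document}
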